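\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathcal{E}_q}
\newcommand{\Hy}{\mathbf{H}_q^{y]}}
\newcommand{\Hb}{\mathbf{H}_q^{b]}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Skip-free Markov chains and the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a short and self-contained proof of the theorem of Choi and Patie that expresses the $q$-potential kernel of a skip-free Markov chain through three fundamental excessive functions. Every assertion of the theorem, including the minimality, uniqueness and boundary normalization of these functions, is deduced from the elementary minimum principle for the matrix $I-qP$. The proof uses no Martin boundary theory, no Doob transform and no stopping time. The case of a regular boundary and the fluctuation identities follow from the same principle.
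\end{abstract}
\maketitle

\section{Introduction}

Consider a Markov chain $X=(X_n)_{n\geq 0}$ on a non-empty interval $S$ of integers, with endpoints $\fl=\inf S\geq-\infty$ and $\fr=\sup S\leq\infty$. Its transition matrix $P=(p(x,y))_{x,y\in S}$ may be substochastic. We write $X\in\M$ if the chain is \emph{upward skip-free}, meaning that
\begin{equation}\label{eq:sf}
p(x,x+1)>0\ \text{ for } x<\fr,\qquad p(x,y)=0\ \text{ for } y\geq x+2 .
\end{equation}

Our goal is to simplify the proof of the theorem on which Choi and Patie base the potential and fluctuation theory of this class \cite[Theorem 3.1]{CP}. It constructs and characterizes three \emph{fundamental $q$-excessive functions} $H_q$, $\widehat H_q$ and $\Hy$, attached to the chain, to its dual, and to the chain killed at or below $y$. It then states that, when $\fr$ is infinite or absorbing, the $q$-potential kernel is
\begin{equation}\label{eq:intro}
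G_q(x,y)=C_q\,\widehat H_q(y)\big(H_q(x)-\Hy(x)\big),\qquad 0<q<1 .
\end{equation}

For birth-death chains, the kernel is classically a product of two solutions of a three-term recurrence, each selected by a condition at one endpoint, see \cite[Section 2.2]{CP}. For a finite skip-free chain, $I-qP$ is a Hessenberg matrix, and the inverse of such a matrix is known to be the sum of a matrix of rank one and a strictly triangular one, see Asplund \cite{As}, Ikebe \cite{Ik} and Faddeev \cite{Fa}.

On a general interval the recurrence has unbounded order and may have no starting point. Choi and Patie deal with this through the Martin boundary theory of Dynkin \cite{Dy}. Their proof passes through six lemmas, and relies on the integral representation of excessive functions and on the convergence of Doob transforms to the boundary. The simplest earlier argument that we know is due to Loeffen, Patie and Wang \cite[Theorem 3.1]{LPW}, who treat transient chains in continuous time and already dispense with the Martin boundary. They use the strong Markov property, the long-time behavior of a stopped chain, a first passage decomposition for the dual chain, and the switching identity. Their theorem does not include the assertions on minimality, and it normalizes $\Hy$ in another way, which they point out is equivalent when the endpoint is infinite or absorbing. Related formulas have been obtained through scale functions by Noba \cite{No} and Yamato \cite{Ya}, and through truncation by Li, Liu and Liu \cite{LLL}.

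This note contributes the following.
\begin{enumerate}[a)]
\setlength\itemsep{0.5em}
\item \emph{Potential theory}: We prove the whole of \cite[Theorem 3.1]{CP} from one fact, namely that a finite number $m\geq0$ with $m\leq qm$ is zero. This fact shows that the bounded solutions of $qPu=u$ below a given level form a line, and that $f/H_q$ is non-increasing for every $q$-excessive $f$. The first property gives \eqref{eq:intro}, and the second makes the minimality of $H_q$ immediate. The second also gives $H_q(x)\leq qH_q(x+1)$, which settles the boundary normalization of $\Hy$, the longest step in \cite{CP}. None of the probabilistic tools listed above is needed, and the kernel of the killed chain is never compared with $G_q$.
\item \emph{Regular boundary and fluctuation identities}: Evaluating one equation at one point gives the kernel for every type of endpoint. The exit identities of \cite[Section 4]{CP} are then checked by substitution. The later sections of \cite{CP}, on classes of distributions and on spectral theory, are not considered here.
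\end{enumerate}

Section \ref{sec:prelim} contains the notation and the minimum principle. The theorem is stated and proved in Section \ref{sec:pot}, and Section \ref{sec:fluc} is devoted to exit times.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic facts and notation}
Fix $0<q<1$ and set $L=I-qP$. For $x,y\in S$, let $g_y(x)=\sum_{n\geq0}q^np^{(n)}(x,y)$, where $p^{(n)}$ denotes the entries of $P^n$. This series and \eqref{eq:sf} give
\begin{equation}\label{eq:g}
0\leq g_y\leq \frac1{1-q},\qquad g_y(x)>0\ \text{ for } x\leq y,\qquad Lg_y=\delta_y ,
\end{equation}
where $\delta_y$ is the indicator function of $\{y\}$.

The endpoint $\fr$ is \emph{absorbing} if it is finite and $p(\fr,x)=0$ for all $x<\fr$. Following \cite{CP}, we write $X\in\M_\infty$ if $\fr$ is infinite or absorbing, and we then set $E=S\setminus\{\fr\}$. Otherwise $\fr$ is \emph{regular} and $E=S$. A limit at a finite endpoint means the value at that endpoint.

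A function $f:S\to[0,\infty)$ is \emph{$q$-excessive} if $Lf\geq0$. Such a function is \emph{$q$-harmonic} if $Lf=0$ on $E$, and it is a \emph{$q$-potential} if $(qP)^nf\to0$ pointwise. It is \emph{minimal} if it is non-zero and, whenever it is the sum of two $q$-excessive functions, both are multiples of it. These four classes are denoted by $\Ex$, $\mathcal H_q$, $\mathcal P_q$ and $\Ex^{min}$.

As in \cite{CP}, we are given a reference point $\fo\in E$ and a measure $\pi:E\to(0,\infty)$ with $\pi P\leq\pi$ on $E$. Such a measure exists when the chain is irreducible on $E$, see \cite[Sections 5.2 and 6.8]{KSK}, and we make no other use of irreducibility. The $q$-potential kernel and the $q$-Martin kernel are
\[
G_q(x,y)=\frac{g_y(x)}{\pi(y)}\quad(x,y\in E),\qquad
K_q(x,z)=\frac{g_z(x)}{g_z(\fo)}\quad(x,z\in S,\ z\geq\fo).
\]

The \emph{dual chain} lives on $E$ and has the substochastic matrix $\widehat P$ given by $\pi(y)\widehat p(y,x)=\pi(x)p(x,y)$. Objects attached to it carry a hat. After the reflection $x\mapsto-x$, it belongs to $\M$. A path between two points of $E$ stays in $E$, so $\pi(y)\widehat p^{(n)}(y,x)=\pi(x)p^{(n)}(x,y)$ for all $n$, and therefore
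\begin{equation}\label{eq:dual}
\widehat G_q(y,x)=G_q(x,y),\qquad x,y\in E .
\end{equation}

For $y\in S$ with $y<\fr$, the \emph{killed chain} has as its matrix $P^{y]}$ the restriction of $P$ to $S^{y]}=\{x\in S;\ x>y\}$. It belongs to $\M$, and to $\M_\infty$ if $X$ does. Its Martin kernel $K_q^{y]}$ is formed with an arbitrary reference point $\fo^{y]}\in S^{y]}$.

\subsection{The minimum principle}
The following classical fact holds for any substochastic matrix.

\begin{lemma}\label{lem:min}
Let $u:S\to\mathbb R$ be bounded below, and suppose that $Lu(x)\geq0$ whenever $u(x)<0$. Then $u\geq0$. In particular, if $u$ is bounded and at each point either $u$ or $Lu$ vanishes, then $u=0$.
\end{lemma}

\begin{proof}
Let $m=\sup_x\max(-u(x),0)<\infty$. If $u(x)<0$, then $-u(x)\leq-qPu(x)\leq qm$. Hence $m\leq qm$, and $m=0$. For the last claim, apply this to $u$ and $-u$.
\end{proof}

\section{Potential theory}\label{sec:pot}

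The fundamental $q$-excessive functions of the three chains are
\[
H_q(x)=\lim_{z\to\fr}K_q(x,z),\qquad
\widehat H_q(x)=\lim_{z\to\fl}\widehat K_q(x,z),\qquad
H_q^{y]}(x)=\lim_{z\to\fr}K_q^{y]}(x,z),
\]
defined on $S$, $E$ and $S^{y]}$ respectively. In \cite{CP} they are written $K_q\delta_\fr$, $\widehat K_q\delta_\fl$ and $K_q^{y]}\delta_\fr$. We set $H_q^{y]}(x)=0$ for $x\leq y$.

\begin{theorem}[Choi and Patie]\label{thm:main}
Let $X\in\M$ and $0<q<1$. The three limits above exist in $(0,\infty)$, and the following hold.
\begin{enumerate}
\item\label{it:1} The function $H_q$ is strictly increasing and minimal, and it is the only non-decreasing $h\in\Ex^{min}$ with $h(\fo)=1$. Likewise, $\widehat H_q$ is strictly decreasing and minimal for $\widehat P$, and it is the only non-increasing $h\in\widehat{\mathcal E}_q^{min}$ with $h(\fo)=1$.

If $X\in\M_\infty$, then $H_q\in\mathcal H_q$, and it is the only non-decreasing $h\in\mathcal H_q$ with $h(\fo)=1$. If $X\notin\M_\infty$, then $H_q\in\mathcal P_q$ and $H_q(\fr)<\infty$.

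\item\label{it:2} Let $X\in\M_\infty$ and $y\in E$. The limit $\kappa_q^{y]}=\lim_{x\to\fr}H_q(x)/H_q^{y]}(x)$ exists in $(0,\infty)$. On $S^{y]}$, the function $\Hy=\kappa_q^{y]}H_q^{y]}$ is strictly increasing, minimal and $q$-harmonic for $P^{y]}$. It has both uniqueness properties of item \eqref{it:1}, with the normalization at $\fo$ replaced by
\begin{equation}\label{eq:norm}
\lim_{x\to\fr}\frac{\Hy(x)}{H_q(x)}=1 .
\end{equation}

\item\label{it:3} Let $X\in\M_\infty$ and $C_q=G_q(\fo,\fo)>0$. For all $x,y\in E$,
\begin{equation}\label{eq:main}
G_q(x,y)=C_q\,\widehat H_q(y)\big(H_q(x)-\Hy(x)\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rk}
When $\fr$ is finite and absorbing, it is not in $E$, but our functions keep a value there. This convention is implicit in \cite{CP}: without the boundary value, a non-decreasing $q$-harmonic function would be zero by Lemma \ref{lem:min}. The assertions on minimality do not depend on the convention. Indeed, the restriction of $P$ to $E$ is again skip-free, and by Lemma \ref{lem:H} below its fundamental function is the restriction of $H_q$.
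\end{rk}

\begin{rk}
Several steps below have probabilistic counterparts. Lemma \ref{lem:H}\eqref{it:line} is an analytic relative of the martingale characterization of first passage transforms, see \cite[Proposition 3.1]{Vi} and \cite[Theorem 3.1(2)]{LPW}. Lemma \ref{lem:H}\eqref{it:ratio} corresponds to optional stopping for supermartingales, and the subtraction of $cg_y$ in Section \ref{sec:p1} is a Riesz decomposition at a single point. The function in \eqref{eq:W}, from which we start, is the one at which the proofs of \cite[Lemma 3.5]{CP} and \cite[Theorem 3.1(3)]{LPW} arrive. The use of duality to find the diagonal \eqref{eq:diag} follows \cite{CP}.
\end{rk}

\subsection{Proof of Theorem \ref{thm:main}}
For $a\in S$, put $S_a=\{x\in S;\ x\leq a\}$. By \eqref{eq:sf}, for $x<a$ the number $Lu(x)$ depends only on the values of $u$ on $S_a$. We may thus define the vector space
\[
V_a=\{u:S_a\to\mathbb R;\ u\text{ is bounded and }Lu(x)=0\text{ for all }x<a\}.
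\]
When we apply Lemma \ref{lem:min} to a function on $S_a$, we first extend it by zero. The next lemma, and the arguments on $H_q$ in Section \ref{sec:p1}, do not involve $\pi$ and allow any $\fo\in S$. They therefore apply to the killed chain and to the reflected dual chain as well.

\begin{lemma}\label{lem:H}
The limit $H_q$ exists in $(0,\infty)$, and $H_q(\fo)=1$. Moreover,
\begin{enumerate}[(i)]
\item\label{it:line} for every $a\in S$, the space $V_a$ is the line spanned by the restriction of $H_q$ to $S_a$;
\item\label{it:ratio} for every $f\in\Ex$, the ratio $f/H_q$ is non-increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:min}, an element of $V_a$ that vanishes at $a$ is zero, so $\dim V_a\leq1$. If $z\geq a\geq\fo$, then by \eqref{eq:g} the restriction of $K_q(\cdot,z)$ to $S_a$ is a positive element of $V_a$ with value $1$ at $\fo$. It is therefore independent of $z$. Hence $H_q$ exists, is positive, and spans $V_a$ for $a\geq\fo$. By restriction it spans $V_a$ for every $a$, which proves \eqref{it:line}.

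For $f\in\Ex$, consider $u=f-\frac{f(a)}{H_q(a)}H_q$ on $S_a$. It is bounded below, it vanishes at $a$, and $Lu(x)=Lf(x)\geq0$ for $x<a$. Lemma \ref{lem:min} gives $u\geq0$ on $S_a$, which proves \eqref{it:ratio}.
\end{proof}

Since $g_y$ restricts to an element of $V_y$, we have in particular
\begin{equation}\label{eq:up}
g_y(x)=g_y(y)\,\frac{H_q(x)}{H_q(y)},\qquad x\leq y .
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:main}\eqref{it:1}}\label{sec:p1}
By Lemma \ref{lem:H}\eqref{it:line}, $LH_q(x)=0$ for all $x<\fr$. If $\fr<\infty$, then $H_q=g_\fr/g_\fr(\fo)$ is $q$-excessive and bounded by \eqref{eq:g}, so that $(qP)^nH_q\to0$. Thus $H_q\in\mathcal H_q$ if $X\in\M_\infty$, and $H_q\in\mathcal P_q$ otherwise.

By \eqref{eq:sf}, the function $x\mapsto q^{-x}$ is $q$-excessive. Lemma \ref{lem:H}\eqref{it:ratio} then gives
\begin{equation}\label{eq:growth}
H_q(x)\leq qH_q(x+1),\qquad x<\fr,
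\end{equation}
so $H_q$ is strictly increasing. If $H_q=f_1+f_2$ with $f_1,f_2\in\Ex$, then $f_1/H_q$ and $f_2/H_q$ are non-increasing and add up to $1$. Both are therefore constant, and $H_q$ is minimal.

We turn to uniqueness. Let $h\in\Ex$ be non-decreasing with $h(\fo)=1$. It is bounded on each $S_a$. So if $Lh(x)=0$ for all $x<\fr$, and in particular if $h\in\mathcal H_q$, Lemma \ref{lem:H}\eqref{it:line} gives $h=H_q$. It remains to exclude that $h$ is minimal with $c=Lh(y)>0$ for some $y<\fr$. In that case $h-cg_y$ is bounded below and $L(h-cg_y)=Lh-c\delta_y\geq0$, so $h-cg_y\in\Ex$ by Lemma \ref{lem:min}. By minimality, $g_y$ is a multiple of $h$, and hence is non-decreasing. But then
\[
\sup g_y=\sup_{x>y}g_y(x)=\sup_{x>y}qPg_y(x)\leq q\sup g_y ,
\]
which contradicts $0<\sup g_y<\infty$.

The assertions on $\widehat H_q$ are those just proved, applied to the reflected dual chain. \qed

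\subsubsection{Proof of Theorem \ref{thm:main}\eqref{it:2}}
For $y<\fr$, set
\begin{equation}\label{eq:W}
W=H_q-\frac{H_q(y)}{g_y(y)}\,g_y .
\end{equation}
By \eqref{eq:up}, $W$ vanishes on $S_y$. Hence $qP^{y]}W(x)=qPW(x)=W(x)$ for $y<x<\fr$. We apply Lemma \ref{lem:H}\eqref{it:line} to the killed chain, for which boundedness is automatic because the sets $\{y+1,\dots,a\}$ are finite. With $\kappa=W(\fo^{y]})$, this gives
\begin{equation}\label{eq:WH}
W=\kappa H_q^{y]}\quad\text{on }S .
\end{equation}

Now let $X\in\M_\infty$. Then $g_y(x)/H_q(x)\to0$ as $x\to\fr$. Indeed, if $\fr=\infty$, then $g_y$ is bounded and $H_q(x)\to\infty$ by \eqref{eq:growth}, and if $\fr$ is absorbing, then $g_y(\fr)=0$. Consequently $\kappa H_q^{y]}/H_q=W/H_q\to1$. This forces $\kappa>0$ and $H_q/H_q^{y]}\to\kappa$. Thus $\kappa_q^{y]}=\kappa$ and $\Hy=W$, and \eqref{eq:norm} holds. The remaining assertions follow from item \eqref{it:1} for the killed chain, since only one multiple of $H_q^{y]}$ satisfies \eqref{eq:norm}. \qed

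\subsubsection{Proof of Theorem \ref{thm:main}\eqref{it:3}}
For $x\leq y$ in $E$, we use \eqref{eq:up} for the chain and for its dual. Together with \eqref{eq:dual}, this gives
\[
G_q(y,y)\frac{H_q(x)}{H_q(y)}=G_q(x,y)=\widehat G_q(y,x)=G_q(x,x)\frac{\widehat H_q(y)}{\widehat H_q(x)} .
\]
So $G_q(y,y)/(H_q(y)\widehat H_q(y))$ does not depend on $y$. Evaluating it at $\fo$, we find
\begin{equation}\label{eq:diag}
G_q(y,y)=C_qH_q(y)\widehat H_q(y),\qquad y\in E .
\end{equation}
Since $W=\Hy$, equation \eqref{eq:W} reads $G_q(x,y)=\frac{G_q(y,y)}{H_q(y)}\big(H_q(x)-\Hy(x)\big)$. By \eqref{eq:diag} this is \eqref{eq:main}, and the theorem is proved. \qed

\subsection{The case of a regular boundary}
If $\fr$ is regular, then $\kappa_q^{y]}=H_q(\fr)/H_q^{y]}(\fr)$ is trivially in $(0,\infty)$. However, it is no longer the right constant in \eqref{eq:main}, which would give $G_q(\fr,y)=0$. This case is treated separately in \cite[Proposition 3.1]{CP}, and it was unified with the other one in \cite{LPW}. The proof above gives the constant explicitly in all cases.

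\begin{proposition}\label{prop:reg}
Let $X\in\M$. For $x,y\in E$ with $y<\fr$,
\begin{equation}\label{eq:all}
G_q(x,y)=C_qH_q(x)\widehat H_q(y)-\frac{1}{q\,\pi(y)\,p(y,y+1)}\,\frac{H_q^{y]}(x)}{H_q^{y]}(y+1)} .
\end{equation}
For $y=\fr\in E$, the same formula holds without the last term.
\end{proposition}

\begin{proof}
The assumption $X\in\M_\infty$ was not used for \eqref{eq:up}, \eqref{eq:WH} or \eqref{eq:diag}. The first and the last of these settle the case $y=\fr$. For $y<\fr$, the last two give $g_y=\pi(y)C_q\widehat H_q(y)H_q-dH_q^{y]}$ for some constant $d$. Applying $L$ and evaluating at $y$, we get $1=d\,q\,p(y,y+1)H_q^{y]}(y+1)$.
\end{proof}

\begin{rk}
The last term of \eqref{eq:all} is the discrete-time counterpart of the scale function in \cite[Theorem 1.1]{Ya}. If $\sum_np^{(n)}(x,y)<\infty$ for all $x,y\in S$, then \eqref{eq:all} extends to $q=1$ by letting $q\uparrow1$. Indeed, $H_q(x)=K_q(x,\max(x,\fo))$ is a ratio of two convergent series, and so are $\widehat H_q(y)$ and $H_q^{y]}(x)$. The uniqueness in $\mathcal H_q$ does require $q<1$. For the walk on $\mathbb Z$ with $p(x,x+1)=1/3$ and $p(x,x-1)=2/3$, both $2^x$ and $(1+2^x)/2$ are increasing, $1$-harmonic and equal to $1$ at $0$.
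\end{rk}

\section{Fluctuation identities}\label{sec:fluc}

We finish by recovering, for $0<q<1$, the exit identities of \cite[Lemmas 3.5 and 4.1, Theorem 4.1]{CP}. Let $T_y=\inf\{n\geq0;\ X_n=y\}$. For $D\subseteq E$, let $\tau_D=\inf\{n\geq0;\ X_n\notin D\}$, where being killed counts as leaving $D$. We use the convention $q^\infty=0$ and set
\[
G_{q,D}(x,y)=\frac1{\pi(y)}\sum_{n\geq0}q^n\,\mathbb P_x(X_n=y,\ n<\tau_D),\qquad x\in S,\ y\in D .
\]

\begin{corollary}
Let $X\in\M_\infty$. For $x,y\in E$,
\begin{equation}\label{eq:hit}
\mathbb E_x(q^{T_y})=\frac{H_q(x)-\Hy(x)}{H_q(y)} .
\end{equation}
Let $b<a$ be points of $S$, and put $D_1=\{x\in E;\ x>b\}$ and $D_2=\{x\in E;\ b<x<a\}$. Then
\begin{align}
G_{q,D_1}(x,y)&=C_q\widehat H_q(y)\big(\Hb(x)-\Hy(x)\big), && x,y\in D_1,\label{eq:one}\\
G_{q,D_2}(x,y)&=C_q\widehat H_q(y)\Big(\frac{\Hy(a)}{\Hb(a)}\Hb(x)-\Hy(x)\Big), && x,y\in D_2,\label{eq:two}
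\end{align}
and, for $D\in\{D_1,D_2\}$ and $x\in D$,
\begin{equation}\label{eq:exit}
\mathbb E_x(q^{\tau_D})=1-(1-q)\sum_{y\in D}G_{q,D}(x,y)\pi(y).
\end{equation}
\end{corollary}

\begin{proof}
Put $c_y=\pi(y)C_q\widehat H_q(y)$. By \eqref{eq:W} and \eqref{eq:diag}, $\Hy=H_q-g_y/c_y$ on $S$, so $L\Hy=-\delta_y/c_y$ on $E$.

As functions of $x\in S$, both sides of \eqref{eq:hit} are bounded, equal $1$ at $y$, and are annihilated by $L$ at every other point. For the left side this follows by conditioning on the first step, and the right side is a multiple of $g_y$. By Lemma \ref{lem:min}, they agree.

In the same way, $u=\pi(y)G_{q,D}(\cdot,y)$ is the only bounded function that vanishes off $D$ and satisfies $Lu=\delta_y$ on $D$. For $D_1$, the function
\[
c_y\big(\Hb-\Hy\big)=g_y-\frac{c_y}{c_b}\,g_b
\]
has these properties: the left side vanishes on $S_b$, and the right side is bounded and vanishes at $\fr$ if $\fr$ is absorbing. For $D_2$, take $c_y\big(\frac{\Hy(a)}{\Hb(a)}\Hb-\Hy\big)$ on $S_a$, extended by zero. It vanishes off the finite set $D_2$, and its image under $L$ is $\delta_y$ on $D_2$. This proves \eqref{eq:one} and \eqref{eq:two}. Finally, \eqref{eq:exit} follows by taking expectations in $q^{\tau_D}=1-(1-q)\sum_{0\leq n<\tau_D}q^n$.
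\end{proof}

\end{document}
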